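\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\begin{document}

\title[Merino--Welsh for locally tree-like multigraphs]{The Merino--Welsh conjecture is true for locally tree-like multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicative Merino--Welsh conjecture asserts that every multigraph $G$ without loops and bridges satisfies
$$T_G(2,0)T_G(0,2)\geqslant T_G(1,1)^2.$$
Beke, Cs\'aji, Csikv\'ari and Pituk refuted its matroid version with matroids whose only short circuits are parallel pairs. We prove that no graph of this kind is a counter-example. More generally, the inequality holds with an exponential factor to spare if the underlying simple graph is $2$-edge-connected and has few short cycles. The degrees and the edge multiplicities are arbitrary.
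\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper may have parallel edges. For a connected graph $G$, we write $\tau(G)$ for the number of its spanning trees, $\alpha(G)$ for the number of its acyclic orientations, and $\alpha^*(G)$ for the number of its strongly connected orientations. These are the values at $(1,1)$, $(2,0)$ and $(0,2)$ of the Tutte polynomial
$$T_G(x,y)=\sum_{A\subseteq E}(x-1)^{k(A)-k(E)}(y-1)^{k(A)+|A|-|V|},$$
where $k(A)$ counts the components of $(V,A)$. The conjecture of Merino and Welsh \cite{MW} says that $\max(\alpha(G),\alpha^*(G))\geqslant\tau(G)$ if $G$ has neither loops nor bridges. Conde and Merino \cite{CM} proposed the stronger inequality
\begin{equation}\label{mult}
T_G(2,0)T_G(0,2)\geqslant T_G(1,1)^2.
\end{equation}

Thomassen \cite{Th} settled the original conjecture for sparse and for dense graphs, and V\'ali \cite{Va} widened both ranges. Noble and Royle \cite{NR} proved \eqref{mult} for series-parallel graphs. Recently, Chen \cite{Ch} proved it for minimum degree at least three, and da Fonseca and Goyal \cite{FG} gave a computer-assisted proof for simple graphs. The latter paper also reports a proof by Goyal for maximum degree at most four. So a counter-example must have both parallel edges and vertices of degree two.

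For matroids, \eqref{mult} is false. Beke, Cs\'aji, Csikv\'ari and Pituk \cite{BCCP} showed that it fails by an exponential factor for $U^{(2)}_{n,2n/3}$, the uniform matroid with every element doubled. Jackson \cite{Ja} had proved that it holds with $3$ in place of $2$, and the best constant is now known to be $2.226\ldots$, see \cite{CX}.

The circuits of $U^{(2)}_{n,2n/3}$ have size $2$ or $2n/3+1$. Hence the natural way to imitate this example is to take a graph of large girth, and to subdivide and thicken its edges. Such graphs come close to violating \eqref{mult}, as we explain in Section~3. Our aim is to show that they never do.

\begin{Th}\label{girth}
There is an integer $g$ such that \eqref{mult} holds for every graph without loops and bridges that has no cycle of length between $3$ and $g$.
\end{Th}

This follows from a stronger statement.

\begin{Th}\label{main}
There is a $\delta>0$ with the following property. Let $H$ be a $2$-edge-connected simple graph with $m$ edges that contains at most $\delta m$ pairwise edge-disjoint cycles. If $G$ arises from $H$ by replacing each edge with an arbitrary positive number of parallel edges, then
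$$T_G(2,0)T_G(0,2)\geqslant e^{\delta m}\,T_G(1,1)^2.$$
\end{Th}

For instance, fix $d\geqslant3$. With high probability, a random $d$-regular graph satisfies \eqref{mult} however its edges are subdivided and then thickened. We do not settle the conjecture for all graphs: the case of linearly many edge-disjoint short cycles remains open.
\bigskip

\textbf{Organization of the paper.}
Section~2 contains the proofs of both theorems. Section~3 explains why graphs behave differently from uniform matroids, and Section~4 describes what is left of the conjecture.

\section{Graphs with few short cycles}

We first reduce to graphs built from three kinds of pieces. Then we bound each of the three counts by a sum of local terms, and compare these terms vertex by vertex.

\subsection{Three kinds of chains}

Let $\nu(H)$ be the maximum number of vertex-disjoint cycles in $H$, with loops and cycles of length two included. It does not increase under deletion, contraction or subdivision.

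\begin{Lemma}\label{laminar}
Let $K$ have minimum degree at least $3$. Let $\mathcal U$ be a laminar family of vertex sets, each of which spans a cycle and has at most $b$ boundary edges. Then $|\mathcal U|\leqslant(6b+6)\nu(K)$.
\end{Lemma}

\begin{proof}
Put $\nu=\nu(K)$. The inclusion forest of $\mathcal U$ has at most $\nu$ leaves. So it splits into at most $2\nu$ sequences $U_1\subset U_2\subset\cdots$ in which $U_i$ is the only child of $U_{i+1}$. Cut each sequence into groups of $2b+2$ consecutive sets and one shorter group. In a full group, the difference $D$ of the largest and the smallest set has more than $2b$ vertices and at most $2b$ boundary edges. It spans at least $(3|D|-2b)/2>|D|$ edges, hence a cycle. These differences are disjoint, so there are at most $\nu$ full groups.
\end{proof}

A \emph{labelled graph} is a connected graph $H$, loops allowed, with a positive integer on each edge. Let $G$ be obtained by replacing each edge of label $j$ with $j$ parallel copies. Let $F(H)$ be the number of acyclic edge sets of $H$, and put
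$$\sigma(H)=\frac{F(H)\,\alpha^*(G)}{\tau(G)^2}.$$
This is multiplicative over blocks, and a pendant edge of label $2$ contributes the factor $1$.

The vertices of degree at least $3$ cut a bridgeless $H$ into paths and cycles, which we call open and closed \emph{chains}. A cycle is regarded as one closed chain. Permuting the labels along a chain changes none of the counts. We call a bridgeless $H$ \emph{reduced} if each chain is open and has one of the label sequences
$$S=(1,1),\qquad R=(2,2),\qquad P=(2).$$
A single vertex is also reduced.

Replacement arguments of the following kind go back to \cite{Ja,NR}, and the computations in (a) and (f) are taken from Chen \cite{Ch}. Here we need every step to gain a fixed factor.

\begin{Lemma}\label{reduce}
For every bridgeless labelled graph $H$ there is a reduced $H'$ such that $\nu(H')\leqslant\nu(H)$ and
$$\ln\sigma(H)\geqslant\ln\sigma(H')+\frac{|E(H)|-|E(H')|}{250}-O(\nu(H)).$$
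\end{Lemma}

\begin{proof}
Consider a path inside a chain, with distinct ends. Let $H_0$ be obtained by removing its edges and inner vertices, and let $H_1$ be $H_0$ with the two ends identified. Write $F_i,C_i,\tau_i$ for the values of $F,\alpha^*,\tau$ belonging to $H_i$. Then $F_1\leqslant F_0$ and $C_0\leqslant C_1$. Deletion and contraction give the following counts when a path is put back.
$$\begin{array}{c|ccc}
\text{labels}&F&C=\alpha^*&\tau\\ \hline
(j)&F_0+F_1&C_0+(2^j-1)C_1&\tau_0+j\tau_1\\
k\text{ ones}&(2^k-1)F_0+F_1&C_0+C_1&k\tau_0+\tau_1\\
(2,2)&3F_0+F_1&5C_0+9C_1&4\tau_0+4\tau_1\\
(2,2,2)&7F_0+F_1&19C_0+27C_1&12\tau_0+8\tau_1
\end{array}$$
Put $r=\tau/\sqrt{FC}=\sigma^{-1/2}$. In each case below we bound $\tau$ by the tree counts of one or more replacements, and conclude that $r\leqslant0.99r'$, where $r'$ is the largest value of $r$ among these replacements. We always use the first case that applies.

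(a) \emph{A non-loop edge has label $j\geqslant3$.} Here $\tau=\tau_{(j-1)}+\tau_1$, while $FC\geqslant2F_{(j-1)}C_{(j-1)}$ and $FC\geqslant14F_1C_1$. So $r/r'\leqslant2^{-1/2}+14^{-1/2}$.

(b) \emph{There is a path $(1,1,1,1)$.} Here $\tau\leqslant\frac43\tau_{(1,1,1)}$ and $F\geqslant2F_{(1,1,1)}$, so $r/r'\leqslant\sqrt{8/9}$.

(c) \emph{There is a path $(2,2,2)$.} Here $\tau=4\tau_S+\tau_R$ and $F\geqslant2F_S=2F_R$. Moreover,
$$\big(4\sqrt{C_S}+\sqrt{C_R}\big)^2\leqslant\tfrac{80}3C_S+\tfrac52C_R\leqslant1.93\,C,$$
so $r/r'\leqslant\sqrt{0.965}$.

From now on each chain has at most five edges.

(d) \emph{There is a closed chain.} It is a block, and we delete it. A loop of label $j$ has $\sigma=2^j$. Otherwise the chain has $k$ ones and $l$ twos, where either $k\leqslant3$ and $l\leqslant2$, or $(k,l)\in\{(4,0),(0,3)\}$. It has $F=2^{k+l}-1$ and $\tau=2^l(k+l/2)$. Also $C=2\cdot3^l$ if $k>0$, and $C=2\cdot3^l-2^l$ if $k=0$. In all these cases $\sigma\geqslant3/2$.

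In the remaining cases we take a chain whose removal leaves a bridgeless graph, and our path consists of all its ones. Whenever $H_0$ is used, we discard its pendant edges, which have label $2$.

(e) \emph{The chain has three ones.} Here $\tau=\tau_S+\tau_0$, $FC\geqslant2F_SC_S$ and $FC\geqslant14F_0C_0$. We conclude as in (a).

(f) \emph{The chain has two ones and at least one two.} Apply the first row of the table to a two next to the path. This shows that $C_1\geqslant2C_0$. We have $2\tau=3\tau_0+\tau_P$ and $F=2F_0+F_P$, whence
$$\big(3\sqrt{F_0C_0}+\sqrt{F_PC_P}\big)^2\leqslant F\cdot\big(\tfrac92C_0+C_P\big)\leqslant\tfrac{23}6FC.$$
So $r/r'\leqslant\sqrt{23/24}$.

(g) \emph{The chain has exactly one edge of label $1$.} Put $x=F_0/F$, $y=C_1/C$ and $s=x+y$. The identities $\tau=\tau_0+\tau_1$ and $3\tau=\tau_S+\tau_P$ give
\begin{align*}
r/r'&\leqslant\sqrt{x(1-y)}+\sqrt{y(1-x)}\leqslant\sqrt{s(2-s)},\\
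r/r'&\leqslant\tfrac13\big(\sqrt{1+2x}+\sqrt{1+2y}\big)\leqslant\tfrac23\sqrt{1+s}.
\end{align*}
Use the first bound if $s\geqslant1.2$, and the second one otherwise.

Thus each step lowers $\ln\sigma$ by at least $1/50$, removes at most five edges, and does not increase $\nu$. The labels stay bounded. The number of edges plus the number of chains with exactly one label $1$ never increases. Only finitely many labelled graphs can therefore occur, and the process stops.

Suppose that an edge is left. Let $K$ be the graph whose edges are the chains. Every chain outside the $2$-edge cuts of $K$ is $S$, $R$ or $P$. Deleting a nontrivial series class of $K$ leaves bridgeless components with two boundary edges each. Each component spans a cycle, because the degrees are at least $3$. Any other series class lies inside a single component. Hence the components that avoid a fixed vertex, taken over all classes, form a laminar family. By Lemma~\ref{laminar}, only $O(\nu)$ chains lie in $2$-edge cuts.

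Replace each of these chains with $S$. Before and after a replacement, each count is a combination of the corresponding counts of $H_0$ and $H_1$ with bounded positive integer coefficients. So each replacement changes $\ln\sigma$ by $O(1)$.
\end{proof}

Until the end of Section~2.5, let $H$ be reduced and not a single vertex, and let $K$ be the graph of its chains. It is loopless and $2$-edge-connected, and its degrees are at least $3$. Put $n=|V(K)|$ and $\nu=\nu(K)\geqslant1$. We attach the following numbers to the edges of $K$.
$$\begin{array}{c|ccccccc}
&\kappa&c&a&t&\mu&\bar z&w\\ \hline
S&2&1/2&1/4&1/2&0&0&2\\
R&7/2&1&1/4&5/14&18/25&0.16&3\\
P&8&2&1/2&1/4&3&3/7&4
\end{array}$$
The \emph{weight} of a vertex is $W_v=\sum_{e\ni v}w_e$. We call $v$ \emph{heavy} if $W_v\geqslant20$.

Let $\tau_c$ be the sum of $\prod_{e\in T}c_e$ over the spanning trees $T$ of $K$. Let $p$ be the probability of getting a forest when each edge $e$ is kept independently with probability $a_e$. Finally, let $p^*=\mathbb E(-1)^{k(\omega)-1}$, where the random set $\omega\subseteq E(K)$ omits each $e$ independently with probability $t_e$. Sum over each chain separately in the definitions of $F$, $\tau$ and $T_G(0,2)$. The coefficients that arise are those in the proof of Lemma~\ref{reduce}, and we get
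\begin{equation}\label{core}
\sigma(H)=\frac{p\,p^*}{\tau_c^2}\prod_e\kappa_e.
\end{equation}
We write $X\gtrsim Y$ if for every $\eta>0$ there is a constant $C_\eta$, independent of $K$, such that $X\geqslant Y-\eta|E(K)|-C_\eta\nu$.

\subsection{Spanning trees}

For $z>0$ define
$$\Theta(z)=2\xi-\ln(1+\xi),\qquad\text{where }\xi>0\text{ and }\xi(1+\xi)=z.$$
Then $z\Theta'(z)=\xi$, so $\Theta$ is a convex function of $\ln z$. For regular graphs, the next lemma gives the exponential rate found by McKay \cite{Mc}.

\begin{Lemma}\label{trees}
For any numbers $0<q_v\leqslant1$, we have
$$\ln\tau_c\leqslant1-\sum_v(1+\ln q_v)+\sum_{e=uv}\big(c_e(q_u+q_v)-\Theta(c_e^2q_uq_v)\big).$$
\end{Lemma}

\begin{proof}
Let $M$ be the weighted Laplacian of $K$ plus $I/n$. Then $\tau_c\leqslant\det M$ by the matrix-tree theorem. It suffices to show that $\ln\det M$ is at most
$$\Psi(q)=\sum_v(M_{vv}q_v-1-\ln q_v)-\sum_{e=uv}\Theta(c_e^2q_uq_v)$$
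for every positive vector $q$. Since $\Theta(z)\leqslant2\sqrt z$, we have $\Psi(q)\geqslant\sum_v(q_v/n-1-\ln q_v)$. So we may assume that $q$ minimizes $\Psi$. With $\xi_e(1+\xi_e)=c_e^2q_uq_v$, this gives
$$M_{vv}q_v=1+\sum_{e\ni v}\xi_e,\qquad\Psi(q)=\sum_e\ln(1+\xi_e)-\sum_v\ln q_v.$$
Put $r_e=\sqrt{\xi_e/(1+\xi_e)}$. The matrix $M'=(\sqrt{q_uq_v}M_{uv})$ has diagonal entries $1+\sum_{e\ni v}r_e^2/(1-r_e^2)$, and each edge contributes $-r_e/(1-r_e^2)$ off the diagonal.

Let $B$ be the weighted non-backtracking matrix, indexed by the directed edges. That is, $(By)_{u\to v}$ is the sum of $r_ey_{x\to u}$ over the edges $e=xu$ other than the edge from $u$ to $v$ itself. The weighted Ihara--Bass formula \cite{WF} states that $\det(I-B)=\det M'\prod_e(1-r_e^2)$. Hence
$$\ln\det M=\Psi(q)+\ln\det(I-B).$$

Put $f_v=q_v^{-1/2}$ and $y_{u\to v}=(f_u-r_ef_v)/(1-r_e^2)$. A direct calculation gives
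$$y_{u\to v}-(By)_{u\to v}=(M'f)_u>0.$$
All entries of $y$ are positive. Otherwise, choose $y_{u\to v}\leqslant0$ with $f_u$ minimal. Then some $y_{x\to u}$ is negative, so $f_x<f_u$, a contradiction. It follows that the spectral radius of $B$ is less than $1$, and $\ln\det(I-B)=-\sum_{k\geqslant1}\operatorname{tr}(B^k)/k\leqslant0$.
\end{proof}

\subsection{Forests}

For $0<a<1$ and real $d\geqslant1$, put
$$\phi_a(d)=\max_{0\leqslant\theta\leqslant1}\Big(\frac d2\ln(1-a\theta^2)-(d-1)\ln(1-a\theta)-\ln\big(1+(d-1)a\theta\big)\Big).$$
The derivative in $\theta$ has the sign of $(d-1)a-1-(d-2)a\theta$. So $\phi_a(d)=0$ if $a(d-1)\leqslant1$, and otherwise
$$\phi_a(d)=\Big(\frac d2-1\Big)\ln\frac{1-a^{-1}(d-1)^{-2}}{1-a}-\ln\big(a(d-1)\big).$$
As a maximum of convex functions, $\phi_a$ is convex. Its slope is therefore at most the limiting slope $-\frac12\ln(1-a)$. Define
$$\phi(v)=\sum_{e\ni v}\frac{w_e}{W_v}\,\phi_{a_e}\Big(\frac{W_v}{w_e}\Big).$$

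We pass to pseudo-forests, as Bencs and Csikv\'ari \cite{BC} did for regular graphs, and then use stable polynomials in the spirit of Gurvits \cite{Gu}. A real polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. We need two standard facts, see \cite{Wa}. If $f$ and $h$ are stable, then $h(-\partial)f$ is stable or zero. If $f$ is stable and multi-affine, then $f\,\partial_u\partial_vf\leqslant\partial_uf\,\partial_vf$ at all real points.

\begin{Lemma}\label{forests}
We have $\ln p\gtrsim-\sum_v\phi(v)$.
\end{Lemma}

\begin{proof}
Put $\nabla_v=1-\partial/\partial y_v$ and
$$f_K(y)=\prod_{e=uv}(1-a_e\nabla_u\nabla_v)\prod_v(1+y_v).$$
The operator of $e$ equals $1-a_e+a_e(\partial_u+\partial_v-\partial_u\partial_v)$. By induction on the number of edges, $f_K$ is the expected product of the following values over the components $U$ of the random subgraph that defines $p$. A tree has value $1+\sum_{v\in U}y_v$, a unicyclic component has value $2$, and any other component has value $0$. A contributing subgraph is a forest plus at most $\nu$ edges, and $a_e\leqslant1/2$. Therefore
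$$f_K(0)\leqslant2^\nu p\sum_{i\leqslant\nu}\binom{|E(K)|}i,$$
which shows that $\ln p\gtrsim\ln f_K(0)$.

We replace the edge operators one at a time with operators $(1-h\nabla_u)(1-h'\nabla_v)$, where $0\leqslant h,h'<1$. The operator $1-h\nabla_u$ puts a mark on $u$ with probability $h$. A tree with one mark has value $1$, and any other marked component has value $0$.

Let $f$ be the current polynomial with the operator of $e=uv$ left out. It is stable, since $1-a(1+y_u)(1+y_v)$ and $1-h(1+y_u)$ are. By the description above, $f(0)>0$, and the numbers $\theta=\nabla_uf(0)/f(0)$ and $\theta'=\nabla_vf(0)/f(0)$ lie in $[0,1]$. Stability gives $\nabla_u\nabla_vf(0)\leqslant\theta\theta'f(0)$. Writing $a=a_e$ and $D=(1-a\theta^2)(1-a\theta'^2)$, we obtain
\begin{gather*}
(1-a\nabla_u\nabla_v)f(0)\geqslant(1-a\theta\theta')f(0)\geqslant\sqrt D\,f(0),\\
(1-a\theta\nabla_u)(1-a\theta'\nabla_v)f(0)\leqslant D\,f(0).
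\end{gather*}
So with $h=a\theta$ and $h'=a\theta'$, the old value is at least $D^{-1/2}$ times the new one.

At the end the polynomial factors over the vertices. The contribution of $v$ to the resulting lower bound for $\ln f_K(0)$ is
$$\ln\Big(1+\sum_{e\ni v}\frac{a_e\theta_e}{1-a_e\theta_e}\Big)+\sum_{e\ni v}\Big(\ln(1-a_e\theta_e)-\frac12\ln(1-a_e\theta_e^2)\Big)$$
for some $\theta_e\in[0,1]$. Jensen's inequality for the first logarithm, with weights $w_e/W_v$, shows that this is at least $-\phi(v)$.
\end{proof}

\subsection{Strongly connected orientations}

We compare $p^*$ with
$$Z=\mathbb E\,\chi(\omega),\qquad\chi(\omega)=\prod_U\big(1+(-2)^{|V(U)|-|E(U)|}\big),$$
where $U$ runs over the components of $\omega$. This is the rank-two approximation of the random cluster model used by Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}, taken at cluster weight $-1$. The idea of combining a random edge order with Harris's inequality comes from \cite{BCCP2}. That inequality says that increasing functions of independent random variables are positively correlated.

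\begin{Lemma}\label{compare}
We have $\ln p^*\gtrsim\ln|Z|$.
\end{Lemma}

\begin{proof}
Order the edges of $K$. For a connected spanning subgraph $A$, call a bridge $e$ of $A$ \emph{active} if it is the first edge of $K$ between the two components of $A-e$. Every edge set $\omega$ is uniquely of the form $A\setminus J$, where $J$ is a set of active bridges of $A$. Indeed, $J$ has to be the minimum spanning tree of $K/\omega$. Thus, with $\lambda_e=t_e/(1-t_e)\leqslant1$, every function $\psi$ satisfies
\begin{equation}\label{intervals}
\mathbb E\,\psi(\omega)=\sum_A\mathbb P(\omega=A)\sum_J\psi(A\setminus J)\prod_{e\in J}\lambda_e.
\end{equation}
Call a bridge $e$ \emph{outer} if a component of $A-e$ is a tree, and \emph{inner} otherwise. Let $\Lambda(A)$ be the product of $1-\lambda_e$ over the active outer bridges. For $\psi=(-1)^{k-1}$, the sum over $J$ is the product of $1-\lambda_e$ over all active bridges. It is nonnegative, and it equals $\Lambda(A)$ if no inner bridge is active.

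Now take $\psi=\chi$. Removing an outer bridge from any subgraph of $A$ changes the sign of $\chi$. So the outer bridges again contribute the factor $\Lambda(A)$. The components left after removing all inner bridges form a tree whose leaves contain cycles. Hence the inner bridges fall into at most $2\nu$ strings, in which consecutive bridges are joined by an acyclic component meeting no other inner bridge. Removing any $i\geqslant1$ bridges of a string gives $(-1)^{i-1}$ times the value of $\chi$ obtained by removing its first bridge. The nonempty choices in one string thus have total coefficient $1-\prod(1-\lambda_e)\in[0,1]$, the product being over its active bridges. Since $|\chi|\leqslant2^\nu$, we conclude from \eqref{intervals} that
$$|Z|\leqslant8^\nu\sum_A\mathbb P(\omega=A)\Lambda(A).$$

Generate the order by independent uniform labels, and fix $A$. The event that a given bridge is inactive is increasing in the labels of $A$ and decreasing in all other labels. The same is true of $\Lambda(A)$. Averaging over the order and using Harris's inequality, we get
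$$p^*\geqslant8^{-\nu}|Z|\,\min_A\prod_{e\text{ inner}}\Big(1-\frac1{b_e}\Big),$$
where $b_e\geqslant2$ is the number of edges of $K$ between the components of $A-e$. The sides of the inner bridges that avoid a fixed vertex form a laminar family. By Lemma~\ref{laminar}, the product is at least $2^{-(6b+6)\nu}(1-1/b)^n$ for every $b\geqslant2$. Taking $b$ large finishes the proof.
\end{proof}

Put $x_v=2\prod_{e\ni v}t_e$. If $v$ is heavy, let $\ell(v)=-\ln\big(1-2(5/14)^{W_v/4}\big)$. Otherwise let
\begin{equation}\label{ell}
\ell(v)=\max_{0\leqslant z_e\leqslant\bar z_e}\Big(-\ln\Big(1-x_v\prod_e(1+z_e)\Big)-\sum_e\frac{z_e^2}{2\mu_e}\Big),
\end{equation}
where $e$ runs over the edges of type $R$ or $P$ that join $v$ to a vertex that is not heavy.

\begin{Lemma}\label{spin}
We have $Z>0$ and $\ln Z\gtrsim-\sum_v\ell(v)$.
\end{Lemma}

\begin{proof}
Expand $\chi$ as a sum over the unions $X$ of components, and take the expectation. Since $(3t_e-1)/2=t_e^2(1-\mu_e)$, this gives
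\begin{equation}\label{poly}
Z=\sum_{X\subseteq V(K)}\prod_{v\in X}(-x_v)\prod_{e\subseteq X}(1-\mu_e).
\end{equation}
We shall modify \eqref{poly} in two ways. We may \emph{remove a vertex}, which means setting $x_v=0$. We may also \emph{cut an edge} $e=uv$, which means deleting it and multiplying $x_u$ and $x_v$ by factors in $[1,1+\bar z_e]$. The following three observations hold after any number of such operations.

\emph{Zeros.} The edge polynomial $(1+y)(1+y')-\mu yy'$ has no zero with $|y|,|y'|<1/(1+\sqrt\mu)$. The Asano contraction lemma \cite{Ru} says that if $A+By+Cy'+Dyy'$ has no zero with $|y|<r$ and $|y'|<r'$, then $A+Dy$ has no zero with $|y|<rr'$. Multiply the edge polynomials and contract the variables at each vertex. This shows that \eqref{poly} is nonzero if $|x_v|\prod_{e\ni v}(1+\sqrt{\mu_e})<1$ for all $v$. Now $\bar z_e\leqslant\sqrt{\mu_e}$, $t_e(1+\sqrt{\mu_e})<0.684$ and $2\cdot0.684^3<2/3$. So the sum stays nonzero if each $x_v$ is multiplied by a complex number of modulus at most $3/2$. In particular, the sum is positive, and removing a vertex increases it by a factor of at most $3$.

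\emph{Locality.} Multiplying $x_u$ by $1+s$ and $x_v$ by $1+s'$ multiplies the sum by a polynomial $1-s\beta_u-s'\beta_v+ss'\gamma$. Scale all vertex variables by $\zeta$, where $|\zeta|\leqslant6/5$. This polynomial then has no zero with $|s|,|s'|\leqslant1/4$. Hence $\beta_u,\beta_v,\gamma$ are analytic in $\zeta$ and bounded by $16$. In the logarithm of \eqref{poly}, only monomials with connected support occur. So the Taylor coefficients of $\beta_u,\beta_v,\gamma$ up to order $L$ depend only on the ball of radius $L$ around $\{u,v\}$. By Cauchy's estimate, restricting to this ball changes their values at $\zeta=1$ by $O((5/6)^L)$.

\emph{Trees.} At the root $v$ of a tree we have
$$\beta_v=\frac{y_v}{1-y_v},\qquad y_v=x_v\prod_{e=uv}(1+\mu_e\beta_u).$$
Here $x_v$ has its current value, and $\beta_u$ is computed in the branch at $u$. We claim that $0\leqslant\mu_e\beta_u\leqslant\bar z_e$. Indeed, $t_f(1+\bar z_f)\leqslant1/2$ for every edge $f$, and $u$ has at least two edges in $K$ besides $e$. By induction $y_u\leqslant t_e/2$, so $\mu_e\beta_u\leqslant\mu_et_e/(2-t_e)\leqslant\bar z_e$. As $t_f(1+\bar z_f)\leqslant(5/14)^{w_f/4}$, we also have $y_v\leqslant2(5/14)^{W_v/4}$.

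Fix a large $L$. Remove at most $(2L+2)\nu$ vertices that meet all cycles of length at most $2L+2$. This costs $O(L\nu)$ in the logarithm. Afterwards, the ball of radius $L$ around any vertex or edge is a tree. Next remove the heavy vertices one at a time. The ratio of the old sum to the new one is $1/(1+\beta_v)$, so the cost is at most $\ell(v)+O((5/6)^L)$.

Finally, cut the remaining edges $e=uv$ with $\mu=\mu_e>0$ one at a time. Let $Z_0$ be the sum with $e$ deleted. Let $\beta,\beta'$ be the values at $u,v$ in the two trees that remain of the ball around $e$; on this forest $\gamma=\beta\beta'$. Use the factors $1+z$ and $1+z'$, where $z=\mu\beta$ and $z'=\mu\beta'$. Up to factors $1+O((5/6)^L)$, the old sum is $Z_0(1-\mu\beta\beta')$ and the new one is $Z_0D$, where $D=(1-\mu\beta^2)(1-\mu\beta'^2)$. We have
$$\frac{1-\mu\beta\beta'}{D}\geqslant D^{-1/2}\geqslant\exp\Big(\frac{z^2+z'^2}{2\mu}\Big).$$
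At the end the sum is a product of factors $1-x_v\prod_e(1+z_e)$, with the original values $x_v$. Hence
$$\ln Z\geqslant-\sum_v\ell(v)-O\big(L\nu+(5/6)^L|E(K)|\big).\qedhere$$
\end{proof}

\subsection{The inequality at a vertex}

Put
$$\mathcal E_e(q,q')=\ln\kappa_e-2c_e(q+q')+2\Theta(c_e^2qq').$$
By \eqref{core} and Lemmas~\ref{trees}--\ref{spin}, every choice of $0<q_v\leqslant1$ satisfies
\begin{equation}\label{total}
\ln\sigma(H)\gtrsim\sum_{e=uv}\mathcal E_e(q_u,q_v)+\sum_v\big(2+2\ln q_v-\phi(v)-\ell(v)\big).
\end{equation}

\begin{Lemma}\label{numbers}
The numbers $q_v$ can be chosen so that the right-hand side of \eqref{total} is at least $\varepsilon|E(K)|$, where $\varepsilon>0$ is an absolute constant.
\end{Lemma}

\begin{proof}
We choose $q_v$ according to $W_v$, as in the table below. There is one exception: a vertex with edges $SSP$ whose $P$-edge leads to a heavy vertex gets $q_v=0.44$.

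Fix $\xi_S=0.04$, $\xi_R=0.15$ and $\xi_P=0.46$. For each edge type put
$$E(q)=\tfrac12\ln\kappa-2cq+2\xi\big(1+\ln(cq)\big)-\xi\ln\xi-(1+\xi)\ln(1+\xi).$$
The convexity of $\Theta$ in $\ln z$ gives $\mathcal E(q,q')\geqslant E(q)+E(q')$. For type $P$, denote the difference by $\Delta(qq')$. It is a nonnegative convex function of $\ln(qq')$ that vanishes at $qq'=0.1679$.

A vertex $v$ receives the amount $E(q_v)$ from each incident edge. If $W_v\geqslant13$, it also receives a bonus $\Delta(0.44q_v)$ from each $P$-edge. Write $E^+$ for the amount including the bonus. Rounded to five places, the values are as follows.
$$\begin{array}{c|c|r|rrr}
W&q&2+2\ln q&E_S^+&E_R^+&E_P^+\\ \hline
6\text{--}8&0.50&0.61371&-0.09636&-0.15772&-0.23559\\
9\text{--}10&0.44&0.35804&-0.04659&-0.07607&-0.11320\\
11\text{--}12&0.40&0.16742&-0.01422&-0.02466&-0.04089\\
13\text{--}15&0.36&-0.04330&0.01736&0.02373&0.02336\\
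16\text{--}19&0.31&-0.34237&0.05539&0.07887&0.09907\\
20\text{--}25&0.27&-0.61867&0.08434&0.11742&0.15643\\
26\text{--}59&0.20&-1.21888&0.13033&0.16739&0.24891\\
\geqslant60&0.11&-2.41455&0.17251&0.16804&0.34956
\end{array}$$

We first check that the bonuses can be paid. If $q\leqslant0.36$ and $q'\leqslant0.44$, then $qq'\leqslant0.44q<0.1679$, so $\Delta(qq')\geqslant\Delta(0.44q)$. If $q'\leqslant0.36$ as well, then
$$\ln\frac{0.1679}{qq'}\geqslant\ln\frac{0.1679}{0.44q}+\ln\frac{0.1679}{0.44q'},$$
and convexity gives $\Delta(qq')\geqslant\Delta(0.44q)+\Delta(0.44q')$. The only other case is a $P$-edge from a vertex $SSP$ with $q=0.5$ to a vertex of weight between $13$ and $19$. Here the bonus is less than $0.015$, and we charge it to the vertex $SSP$.

It remains to bound the surplus
$$2+2\ln q_v+\sum_{e\ni v}E_e^+(q_v)-\phi(v)-\ell(v)$$
from below, allowing for this charge.
\medskip

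\emph{Weights at most $12$.} Here $\phi(v)=0$ if $W_v\leqslant10$, and $\phi(v)\leqslant\phi_{1/4}(6)<0.0036$ otherwise. For the exceptional vertex $SSP$ we have $\ell(v)=\ln(8/7)$, and the surplus exceeds $0.018$. For all other vertices we bound $\ell(v)$ by letting every $R$- and $P$-edge take part in \eqref{ell}.

Replacing two edges $SS$ with $P$ preserves the weight, lowers $\sum E^+$, and does not lower $\ell$. Replacing $RR$ with $SP$ also preserves the weight. It lowers $\sum E^+$ by more than $0.005$, and it lowers $\ell$ by at most $0.001$. To see the last claim, take $z_1,z_2\in[0,0.16]$, and put $s=z_1+z_2$ and $1+z=\frac{50}{49}(1+z_1)(1+z_2)$. Then
$$z\leqslant\tfrac1{49}+1.11s<\tfrac37,\qquad\frac{z^2}6\leqslant0.001+\frac{s^2}{2.88}\leqslant0.001+\frac{z_1^2+z_2^2}{2\mu_R}.$$
So it is enough to consider the seven vertices below. For each of them, the Hessian of the logarithmic term in \eqref{ell} has nonnegative entries and row sums less than $1/3$. The function being maximized is therefore concave. We list its approximate maximizer as well.
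$$\begin{array}{c|c|c|cc}
\text{edges}&2+2\ln q+\sum E^+\geqslant&\ell\leqslant&z_R&z_P\\ \hline
SSS&0.3246&0.2877&&\\
SSR&0.2632&0.2144&0.16&\\
SSP&0.1853&0.1662&&3/7\\
SRP&0.1221&0.1150&0.099&0.339\\
SPP&0.0850&0.0820&&0.263\\
RPP&0.0609&0.0551&0.048&0.177\\
PPP&0.0447&0.0378&&0.124
\end{array}$$
Subtract a further $0.015$ in the third row and $0.0036$ in the last two rows. Every surplus is still greater than $0.002$.
\medskip

\emph{Weights at least $13$.} Write $W=W_v$. We claim that $\ell(v)\leqslant\bar\ell(W)$, where
$$\bar\ell(W)=\begin{cases}0.028\cdot0.8^{W-13}&\text{if }13\leqslant W\leqslant19,\\0.012\cdot0.8^{W-20}&\text{if }W\geqslant20.\end{cases}$$
For heavy vertices this follows from the definition. Otherwise write $\sum z_e=Wz/4$, so that $0\leqslant z\leqslant3/7$. We have $x_v\leqslant2\cdot0.254^{W/4}$ and $\sum\mu_e\leqslant3W/4$. By the Cauchy--Schwarz inequality,
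$$\ell(v)\leqslant\max_{0\leqslant z\leqslant3/7}\Big(-\ln\big(1-2(0.254e^z)^{W/4}\big)-\frac{Wz^2}{24}\Big).$$
For $W=13$ the derivative is convex, positive at $0$ and negative at $3/7$. Its only zero is near $z=0.1$, and the maximum is less than $0.0274$. Since $(0.254e^{3/7})^{1/4}<0.8$, increasing $W$ by one multiplies the maximum by at most $0.8$. This proves the claim.

Consequently, the surplus is at least the average, with weights $w_e/W$, of the numbers
$$s_e(W)=2+2\ln q+\frac W{w_e}E_e^+(q)-\phi_{a_e}\Big(\frac W{w_e}\Big)-\bar\ell(W).$$
For fixed $q$ these are concave in $W$, so it suffices to check the ends of each range. The following entries are rounded down.
$$\begin{array}{c|cc|cc|cc|cc|c}
q&\multicolumn{2}{c|}{0.36}&\multicolumn{2}{c|}{0.31}&\multicolumn{2}{c|}{0.27}&\multicolumn{2}{c|}{0.20}&0.11\\
W&13&15&16&19&20&25&26&60&60\\ \hline
s_S&.031&.036&.038&.065&.075&.138&.143&.711&.780\\
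s_R&.031&.057&.063&.142&.139&.295&.155&1.198&.015\\
s_P&.003&.007&.003&.007&.005&.007&.001&.021&.335
\end{array}$$
For $q=0.11$, all three functions have slope at least $0.0007$. Indeed, $\phi_{1/4}'<0.1439$ and $\phi_{1/2}'<0.3466$.

Thus every vertex retains at least a fixed positive multiple of $W_v$, and the lemma follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\eta=\varepsilon/2$ in \eqref{total}. Lemmas~\ref{numbers} and \ref{reduce} then give absolute constants $\varepsilon',C>0$ such that every bridgeless labelled graph satisfies
\begin{equation}\label{general}
\ln\sigma(H)\geqslant\varepsilon'|E(H)|-C\nu(H).
\end{equation}
Let $H$ and $G$ be as in the theorem. We have $\nu(H)\leqslant\delta m$ and $\alpha(G)=\alpha(H)$, so it remains to compare $\alpha(H)$ with $F(H)$. A comparison of this kind appears in \cite{BC}.

Delete the edges of a maximal family of edge-disjoint cycles of length at most $\delta^{-1/2}$. This removes at most $\sqrt\delta m$ edges and leaves a graph $H'$ of girth greater than $\delta^{-1/2}$. For any edge order, $T_{H'}(2,0)$ counts the forests $A$ such that no edge $e\notin A$ is the first edge of a cycle in $A+e$. Take a random order, and apply Harris's inequality as in Lemma~\ref{compare}. Each forest is counted with probability at least $(1-\sqrt\delta)^m$. For $\delta\leqslant1/4$ we get
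$$\alpha(H)\geqslant\alpha(H')\geqslant(1-\sqrt\delta)^m\,2^{-\sqrt\delta m}F(H)\geqslant e^{-3\sqrt\delta m}F(H).$$
Together with \eqref{general}, this gives
$$\ln\frac{\alpha(G)\alpha^*(G)}{\tau(G)^2}\geqslant(\varepsilon'-C\delta-3\sqrt\delta)m\geqslant\delta m$$
if $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{girth}]
Take $g\geqslant1/\delta$. Both sides of \eqref{mult} are multiplicative over blocks. A block consisting of $j\geqslant2$ parallel edges satisfies $2(2^j-2)\geqslant j^2$. For any other block with an edge, the underlying simple graph is $2$-edge-connected and has girth greater than $g$. So Theorem~\ref{main} applies to it.
\end{proof}

\section{Intuition behind the proof}

Nothing in this section is needed for the proofs.

Suppose that every element of a matroid is doubled. Each pair then contributes at most $2\cdot4=8$ to $T(2,0)T(0,2)$. A basis meets a pair in one of three ways. In $U^{(2)}_{n,2n/3}$ these choices are essentially unconstrained, so each pair contributes about $9$ to $T(1,1)^2$. This is the source of the counter-example in \cite{BCCP}.

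In a graph, a spanning tree must reach every vertex, and this reduces the number of choices. The right density for imitating $U_{n,2n/3}$ is that of a cubic graph. Connected cubic graphs with $n$ vertices and girth tending to infinity have $(4/\sqrt3+o(1))^n$ spanning trees \cite{Mc,Ly}. After doubling, a pair therefore contributes only $(64/3)^{2/3}\approx7.69$ to $T(1,1)^2$. As $8/7.69\approx1.04$, the factor $e^\delta$ in Theorem~\ref{main} cannot exceed $1.041$.

The small cuts that reduce the number of trees also reduce the number of strongly connected orientations. For doubled cubic graphs, the first effect is worth about $0.059$ per vertex in the logarithm of the ratio, while the loss $\ell(v)$ is about $0.038$. Heuristic calculations on infinite trees suggest that mixing in chains of types $S$ and $R$ lowers the difference to about $0.01$. Such mixtures have both parallel edges and vertices of degree two. The small margin is the reason why all three counts had to be estimated so closely.

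\section{Concluding remarks}

By Theorem~\ref{main}, a counter-example to any form of the Merino--Welsh conjecture must contain many short cycles. It has a block whose underlying simple graph has $m$ edges and at least $\delta m/2$ edge-disjoint cycles of length at most $2/\delta$. The constant $\delta$ is effective, but very small, and we have not tried to optimize it.

Our proof treats every short cycle as an error. It also discards the factor $\det(I-B)$ in Lemma~\ref{trees}, which measures how much the cycles reduce the number of spanning trees. To obtain the full conjecture by this method, one would have to show that the square of this factor, together with the surplus in Lemma~\ref{numbers}, pays for the effect of the short cycles on both kinds of orientations. We have not been able to prove this.

\end{document}
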